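\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\lkn}{L_{K(n)}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Frobenius and self-similarity]{Frobenius, Lubin--Tate space, and self-similarity in stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

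\begin{abstract}
We study the action of the Morava stabilizer group on the height $n-1$ locus of Lubin--Tate space by interpolating differential operators along orbits. We deduce that at every height and prime, and in each cohomological degree, the long differentials of the $v_{n-1}$-Bockstein spectral sequence form finitely many geometric families.
\end{abstract}

\maketitle

\section*{Introduction}

Miller, Ravenel and Wilson \cite{MRW} approached the stable stems by starting from the cohomology of the Morava stabilizer group and restoring $v_{n-1},\dots,v_1,p$ one at a time, through Bockstein spectral sequences. These have differentials of unbounded length. Where they have been worked out, they are self-similar: long differentials come from shorter ones by Frobenius and a small correction. The pattern was found by manipulating cocycles, a method which has given complete answers only for $n\le2$. Hopkins and Gross \cite{HG} showed that the geometry of Lubin--Tate space can replace such calculations, and used it to describe duality at all heights.

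Here we use that geometry to prove that the first of the Bockstein spectral sequences is self-similar at every height and prime. In each cohomological degree, the sources and targets of all long differentials are given by a finite list of rational numbers. This holds modulo any invariant regular ideal generated by powers of $p,v_1,\dots,v_{n-2}$. At large primes it describes the $v_{n-1}$-torsion in the $K(n)$-local homotopy of generalized Moore spectra of type $n-1$. The underlying fact is that orbits of the stabilizer group are so large that an invariant differential operator is well approximated by a combination of group elements, and group elements act trivially on cohomology.

\section{The height $n-1$ locus}

\subsection{The Bockstein spectral sequence}
Fix a prime $p$ and an integer $n\ge2$. Put
\[
h=n-1,\qquad q=p^{nh},\qquad k=\mathbb F_q,\qquad W=W(k).
\]
Let $F_0$ be the Honda formal group of height $n$ over $k$, let $\OO_D=\End(F_0)$, and let $G=\OO_D^\times$. The universal deformation $F$ of $F_0$ is defined over $E_0=W[[u_1,\dots,u_{n-1}]]$ \cite{LT}. Let $\omega$ be its module of invariant differentials, and put $E_{2w}=\omega^{\otimes w}$ and $E_{2w+1}=0$. The ring $E_*$ is a $BP_*$-algebra in which $v_i$ is a unit multiple of $u_i$ for $0<i<n$. We write $u=u_h$. All cohomology is continuous, and $\len$ denotes length over $W$.

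Fix an invariant ideal
\[
J=(p^{i_0},v_1^{i_1},\dots,v_{n-2}^{i_{n-2}})\subset BP_*
\]
and a power $v=v_{n-1}^N$ which is invariant modulo $J$. The basic example is $J=I_{n-1}$, $v=v_{n-1}$. The $v$-Bockstein spectral sequence starts from the finite groups
\[
H^{s,t}=H^s\bigl(G,(E_*/(J,v))_t\bigr).
\]
Its differential $d_r$ goes from a subquotient of $H^{s,t}$ to a subquotient of $H^{s+1,t'}$, where $t'=t-r|v|$. Let $\mu^s(t,t')$ be the length of its image. For all other pairs $(t,t')$ put $\mu^s(t,t')=0$.

\begin{thm}\label{main}
Let $s\ge0$. There are a power $Q>1$ of $p$, positive integers $P$ and $C$, and a finite list of quadruples of rational numbers $(a_i,b_i,a_i',b_i')$ with $a_i>a_i'$, having the following properties.

\textup{(i)} If $t-t'\ge C$, then $\mu^s(t,t')$ is the number of triples $(i,j,l)$, with $j\in\Z_{\ge0}$ and $l\in\Z$, for which
\[
t=(a_i+lP)Q^j+b_i,\qquad t'=(a_i'+lP)Q^j+b_i'.
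\]

\textup{(ii)} If $t-t'<C$, then $\mu^s(t+P,t'+P)=\mu^s(t,t')$.
\end{thm}

\begin{rem}
(1) For $J=I_{n-1}$, the differentials with $s=0$ were found in \cite{MRW}. When $n=2$ and $p$ is odd, they include, up to units,
\[
d(v_2^{lp^j})=v_1^{p^j+p^{j-1}-1}v_2^{lp^j-p^{j-1}}h_0\qquad(p\nmid l,\ j\ge1),
\]
which form $p-1$ families with $Q=p$. Shimomura \cite{Shi} found the differentials for all $s$ when $n=2$ and $p\ge5$; see also \cite{Beh}. The case $s=1$, $n\ge4$, $p$ odd is treated in \cite{KS,KS2}. We know of no earlier result covering all $s$ at any height $n\ge3$.

(2) Hopkins' program for understanding these patterns $p$-adically is recorded in \cite{Str}. Peterson and VanKoughnett \cite{PV} have redone the height two calculation. They single out its recursion by Frobenius and corrections, and leave open why it occurs. Proposition~\ref{generation} is the form which that recursion takes at general height.

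(3) Recent geometric work addresses other questions. The paper \cite{BMR} studies what remains after $v_{n-1}$ is inverted, and \cite{OAI} proves finiteness one internal degree at a time. We use neither result.
\end{rem}

\begin{rem}
The theorem shows that the list exists, but does not compute it. The list depends on $J$, and we prove no uniformity in $J$, so we do not determine $\pi_*\lkn S^0$. At small primes our results concern only the Adams--Novikov $E_2$-term.
\end{rem}

The proof occupies the rest of this section. In \S\S\ref{igusa}--\ref{frob} we show that long-lived classes come from Frobenius powers of finitely many classes in an auxiliary complex. In \S\S\ref{ends}--\ref{period} we convert this approximate statement into an exact one.

\subsection{Lattices}\label{lattices}
Put $R=E_0/J$, $\Lambda=R[1/u]$ and $\varpi=u^N$. The ideal $\varpi R$ is $G$-stable, and $\Lambda$ is an Artinian local ring with residue field $K=k((u))$.

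By a \emph{representation} we mean a $\Lambda$-module $V$ with a semilinear action of $G$ which is spanned by a \emph{lattice}, that is, by a $G$-stable finitely generated $R$-submodule $V_{\ge0}$ on which $G$ acts continuously. Having chosen a lattice, put
\[
V_{\ge a}=\varpi^{\lceil a\rceil}V_{\ge0},\qquad V[a,b)=V_{\ge a}/V_{\ge b}
\]
for real $a\le b$. If $I=[a,b)$, we also write $V[I]$, and we abbreviate $H^s(G,V[I])$ to $H^sV[I]$. These groups are finite, since $G$ is a compact $p$-adic Lie group \cite{Laz}. There are natural maps $V[a,b)\to V[a',b')$ when $a'\le a$ and $b'\le b$; all unnamed maps below are of this kind. There is a long exact sequence for each triple $a\le b\le c$. The same notation applies to bounded complexes with compatible lattices.

\begin{lem}\label{translate}
There is an integer $e>0$ such that multiplication by $\varpi^m$ is a $G$-isomorphism $V[I]\to V[I+m]$ whenever $m\in ep^j\Z$ and $I$ has length at most $p^j$.
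\end{lem}

\begin{proof}
For $g\in G$, the unit $(g\varpi/\varpi)^{(q-1)p^i}$ is congruent to an element of $1+u^{p^i}R$ modulo the nilradical of $R$. The nilradical contains $p$, so congruent elements have equal $p^c$th powers for a fixed $c$. Take $e=(q-1)p^{c+c'}$ with $p^{c'}\ge N$. Then $(g\varpi/\varpi)^{ep^j}\in1+\varpi^{p^j}R$.
\end{proof}

Fix an even integer $t_0$, and let $M$ be the representation with lattice $M_{\ge0}=E_{t_0}/J$. Then $H^sM[x,x+1)=H^{s,t_0-x|v|}$ for $x\in\Z$. In these terms the cycles and the pages of the Bockstein spectral sequence are
\begin{align*}
Z_r^{s,x}&=\im\bigl(H^sM[x,x+r)\to H^sM[x,x+1)\bigr),\\
E_r^{s,x}&=\im\bigl(H^sM[x,x+r)\to H^sM[x-r+1,x+1)\bigr).
\end{align*}
For integers $x<y$ put
\begin{equation}\label{mu}
\mu(x,y)=\mu^s(t_0-x|v|,\,t_0-y|v|)=\len Z^{s,x}_{y-x}-\len Z^{s,x}_{y-x+1},
\end{equation}
and put $\mu(x,y)=0$ for other real pairs.

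We shall also need cohomology up to shifts which are small compared with the length of the interval. Let $\|I\|$ be the larger of $1$ and the length of $I$, let $\theta=9/10$, and define
\[
\CC(V)=\varinjlim_{C\to\infty}\ \prod_I\ C^\bullet\bigl(G,V[I-C\|I\|^\theta]\bigr),\qquad \HH^s(V)=H^s\CC(V).
\]
The product is over all bounded half-open intervals. Any two lattices are commensurable, so $\CC(V)$ does not depend on the lattice. It is exact in $V$, as one sees by using induced lattices. We extend $\CC$ to unions of representations by passing to the direct limit. It remains exact, and commutes with direct sums.

\subsection{The Igusa tower}\label{igusa}
Let $H_0$ be the Honda formal group of height $h$ over $k$. Let $R'$ be the quotient of its Lubin--Tate ring by $J$, and let $H$ be the universal deformation over $R'$. The ring $R'$ is finite. Put
\[
\Gamma=\Aut(H_0)\times\Zp^\times,\qquad T=\varprojlim H[p^j],\qquad T_0=T\otimes_{R'}k,
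\]
where the limit is taken along multiplication by $p$.

Let $\GG$ be the base change to $\Lambda$ of the $p$-divisible group of $F$. Its connected part $\GG^0$ has height $h$, and its \'etale part $\GG^{\text{\'et}}$ has height one. Let $A$ be the $\Lambda$-algebra classifying a $W$-algebra map from $R'$, together with isomorphisms
\[
H\cong\GG^0,\qquad \Qp/\Zp\cong\GG^{\text{\'et}}.
\]
By Lubin--Tate theory such data lift uniquely through nilpotent thickenings, and $A$ is an ind-\'etale $\Gamma$-Galois extension of $\Lambda$ (compare \cite{Gro,Tor}). Let $L$ be the $A$-algebra classifying splittings of
\[
0\to H\to\GG\to\Qp/\Zp\to0.
\]
Then $\Spec L$ is a $T$-torsor over $\Spec A$, compatibly with $\Gamma$. The group $G$ acts $R'$-linearly on $A$ and $L$, commuting with $\Gamma$ and $T$. A bar will denote reduction modulo the maximal ideal of $\Lambda$, or equivalently of $R'$.

\begin{lem}\label{tower}
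\textup{(i)} The rings $A$ and $L$ are flat over $R'$, and are unions of representations.

\textup{(ii)} The ring $\bar L$ is the perfection of $\bar A$.

\textup{(iii)} The $q$th power map of $\bar A$ lifts to an $R'$-algebra endomorphism $\varphi$ of $A$ which commutes with $G$ and $\Gamma$, preserves $\Lambda$, and maps $R$ into a finitely generated $R$-submodule of $\Lambda$.
\end{lem}

\begin{proof}
(i) The rings $\Lambda$ and $R'$ both have length $i_0\cdots i_{n-2}$ over themselves. So the surjection $\operatorname{gr}R'\otimes_k\bar A\to\operatorname{gr}A=\operatorname{gr}\Lambda\otimes_K\bar A$ is bijective, and $A$ is flat over $R'$. Hence so is $L$. The $\Lambda$-algebra $L$ is generated by $R'$ and by the matrix coefficients of the isomorphisms $\OO(\GG[p^j])\cong\OO((H\times\Qp/\Zp)[p^j])$ and of their inverses. The group $G$ acts on these coefficients through its continuous action on the finite free $R$-module $\OO(F[p^j])$ and on the dual module. This gives the second assertion.

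(ii) Over $k[[u]]$ we have $[p]_F(x)=x^{p^h}g(x)$, where $g(0)$ is a uniformizer. The points of $\GG_K[p^j]$ whose \'etale part has order $p^j$ form the spectrum of
\[
k[[u,x]][1/u]\big/\bigl(g([p^{j-1}]_F(x))\bigr)\cong k((x)).
\]
The $H_0[p^j]$-torsor $\Spec\bar L_j$ of splittings of $\GG[p^j]$ is open and closed in the base change of this scheme to $\bar A$. It is therefore reduced. Since $H_0[p^j]$ is the kernel of the $p^{hj}$-Frobenius, the $p^{hj}$th powers in $\bar L_j$ lie in $\bar A$. Each local ring of $\bar A$ is a separable algebraic field extension $K^*$ of $K$. Over it, $\bar L_j$ is a purely inseparable field extension of degree $p^{hj}$, and so equals $(K^*)^{1/p^{hj}}$. Now let $j$ tend to infinity.

(iii) The subgroup $\GG^0[p^n]$ is cut out by a monic polynomial in $\Lambda[x]$ which is congruent to $x^q$ modulo nilpotents. Its coefficients generate a finite local $R$-algebra $R_1\subset\Lambda$ with residue field $k$. The polynomial defines a finite flat subgroup of $F$ over $R_1$, since the subgroup condition can be checked in $\Lambda$. The $q$-Frobenius identifies the special fibre of the quotient with $F_0$, so the quotient is classified by a map $E_0\to R_1$.

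Over $\Lambda$, multiplication by $p^n$ identifies the quotient formal group with $F$. Hence this map kills $J$. Modulo nilpotents it is the $q$th power map, so it extends to $\varphi\colon\Lambda\to\Lambda$. It commutes with $G$, because the $q$-Frobenius of $F_0$ is the central element $p^h$.

As $A$ is ind-\'etale, $\varphi$ extends uniquely to a lift of the $q$th power map of $\bar A$, and by uniqueness it commutes with $G$ and $\Gamma$. The $q$-Frobenius of $H_0$ is $p^n$. So the isomorphism $\varphi^*\GG^0=\GG^0/\GG^0[p^n]\cong\GG^0$ respects the identifications with $H_0$ over $\bar A$. It follows that $\varphi$ fixes the classifying map $R'\to A$.
\end{proof}

After multiplying $e$ by a power of $p$, we may assume that $\varphi(\varpi^e)=\varpi^{qe}$. A $\varphi$-semilinear $G$-map $V\to V'$ then sends $V_{\ge a}$ into $V'_{\ge qa-c}$ for a constant $c$. It induces a map $\CC(V)\to\CC(V')$, carrying the factor indexed by $I$ to the factor indexed by $qI$. By Lemma~\ref{tower}(ii), $\varphi$ is bijective on $\CC(\bar L)$.

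\begin{rem}
Part (ii) is a local form of the perfectness of Igusa varieties \cite{CS}, and part (iii) is the usual canonical subgroup construction. The torsor $\bar L$ and the distribution algebra of $T_0$ are also used in \cite{OAI}.
\end{rem}

\subsection{Interpolation along an orbit}
Put $G_m=1+p^m\OO_D$. An element $\gamma\in G$ fixes $u\in k[[u]]$ modulo $u^i$ exactly when it lifts to an endomorphism of $F$ over $k[[u]]/(u^i)$. Keating \cite{Kea} determined the largest such $i$. Let $\Pi$ be a uniformizer of $\OO_D$, and suppose that $\gamma$ lies in $\Zp+\Pi^l\OO_D$ but not in $\Zp+\Pi^{l+1}\OO_D$. Write $l=nm+b$ with $0\le b<n$. Then
\begin{equation}\label{keating}
\ord_u(\gamma u-u)=1+\frac{(p^n-1)(p^{hm}-1)}{(p^h-1)(p-1)}+p^{hm}\,\frac{p^b-1}{p-1}.
\end{equation}
We need only that this lies between two positive constant multiples of $p^{hm}$.

\begin{prop}\label{nilpotent}
Let $K'$ be a finite reduced $K$-algebra with a continuous action of $G$ extending the action on $K$. Let $y\colon K'\to K'$ be a $K$-linear map which commutes with $G$, kills $1$, and is linear over $(K')^{p^a}$ for some $a$. Then $y^{(s+1)^2}$ is zero on $\HH^s(K')$.
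\end{prop}

\begin{proof}
We use the ring of integers of $K'$ as lattice. Constants depend only on $K'$ and $y$, and $\ll$ denotes inequality up to a constant factor.

\emph{Step 1: ramification.} The map $y$ preserves each factor $\kappa((z))$ of $K'$. So does some $G_{m_0}$, and we may assume that it acts trivially on $\kappa$. Put $\OO=\kappa[[z]]$, $\ord=\ord_z$, and $i(\gamma)=\ord(\gamma z-z)$. For $m_0$ large there is a constant $c$ such that, for $m\ge m_0$ and $\gamma\in G_{m_0}$,
\begin{equation}\label{breaks}
\gamma\in G_m\ \Longrightarrow\ i(\gamma)\ge c^{-1}p^{hm},\qquad
i(\gamma)\ge cp^{hm}\ \Longrightarrow\ \gamma\in\Zp^\times G_m .
\end{equation}
The second implication follows from \eqref{keating}, since $\ord(\gamma u-u)\ge i(\gamma)$. For the first, let $z'$ be the $p$-power of $z$ which is a uniformizer of the separable part of $\kappa((z))/K$, and let $f$ be its minimal polynomial over $\kappa[[u]]$. Then $\ord f(\gamma z')\ge\ord(\gamma u-u)$. By continuity $\gamma z'$ is close to the simple root $z'$, so $\ord(\gamma z'-z')\ge\ord(\gamma u-u)-\ord f'(z')$. Apply \eqref{keating} again.

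Let $\ell$ be a large integer. Choose $m$ with $\ell^{3/4}\le p^{hm}<p^h\ell^{3/4}$, and put
\[
\sigma=\lfloor c^{-1}\ell^{3/4}\rfloor,\qquad b=\lceil\ell^{9/10}\rceil .
\]
Let $\nu$ be the least power of $p$ with $\nu(\sigma-1)\ge3\ell$. Thus $\nu\ll\ell^{1/4}$. Since $i(\gamma)\ge\sigma$ on $G_m$, we have
\begin{equation}\label{constants}
\ord(\gamma f-f)\ge\ord f+3\ell\qquad\text{for }\gamma\in G_m,\ f\in\kappa((z^\nu)).
\end{equation}
Let $\Sigma\ni1$ be a set of representatives for the left cosets in $G_m$ of the subgroup defined by $i(\gamma)\ge b$. Let $m'$ be maximal with $cp^{hm'}\le b$. By \eqref{breaks} and the identity $n^2-1=h(n+1)$,
\[
|\Sigma|\ge p^{(n^2-1)(m'-m)}\gg\ell^{3(n+1)/20}\ge\ell^{9/20}.
\]

\emph{Step 2: Lagrange interpolation.} For $\gamma\in\Sigma$ put
\[
g_\gamma(X)=\prod_{\delta\in\Sigma,\ \delta\ne\gamma}\frac{X-\delta z}{\gamma z-\delta z}=\sum_ic_{i,\gamma}(X-z)^i .
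\]
We have $\ord(\gamma z-\delta z)=i(\gamma^{-1}\delta)$, and this depends only on the coset of $\gamma^{-1}\delta$. So the denominator has order $\sum_{\delta\ne1}i(\delta)$. Since $i(\delta)<b$ for $\delta\ne1$, it follows that $g_\gamma(z+z^bY)\in\OO[Y]$. Hence
\[
\ord c_{i,\gamma}\ge-ib .
\]
Also $\sum_\gamma g_\gamma=1$, so $\sum_\gamma c_{i,\gamma}=0$ for $i>0$.

For $f\in\kappa[[z]]$, Weierstrass division shows that $f(X)-\sum_\gamma(\gamma f)g_\gamma(X)$ is a multiple of $\prod_\gamma(X-\gamma z)$ in $\OO[[X]]$. Let $\partial_i$ be the $i$th Hasse derivative. Taking the coefficient of $(X-z)^i$ gives
\begin{equation}\label{lagrange}
\ord\Bigl(\partial_if-\sum_\gamma c_{i,\gamma}\,\gamma f\Bigr)\ge(|\Sigma|-i)\sigma\gg\ell^{6/5}\qquad(i<\nu,\ f\in\OO).
\end{equation}
Write $\equiv$ for equality up to a term of order $\gg\ell^{6/5}$. The coefficients in \eqref{lagrange} have poles of order at most $\nu b\ll\ell^{23/20}$, so multiplication by them preserves $\equiv$.

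\emph{Step 3: making the coefficients nearly invariant.} The operator $y$ is a fixed $\kappa((z))$-linear combination of the $\partial_i$ with $0<i<p^a$. So on $\OO$ we have
\[
y\equiv\sum_\gamma c_\gamma\gamma,\qquad-\ord c_\gamma\ll b,\qquad\sum_\gamma c_\gamma=0 .
\]
Define maps $\pi_j\colon\kappa((z))\to\kappa((z^\nu))$ by $f=\sum_{0\le j<\nu}z^j\pi_j(f)$. Each $\pi_j$ is a $\kappa[[z^\nu]]$-linear endomorphism of $\OO$, and hence an $\OO$-linear combination of the $\partial_i$ with $i<\nu$. Thus $\pi_j\equiv\sum_\delta d_\delta\delta$ on $\OO$, with $\ord d_\delta\ge-\nu b$. Commutators in $G_m$ lie in $G_{2m}$, where $i(\gamma)\gg\ell^{3/2}$.

Choose a constant $c_0\ge0$ with $y(z^{c_0}\OO)\subset\OO$. For $f\in z^{c_0}\OO$ we obtain
\[
\pi_j(yf)\equiv\sum_\delta d_\delta\,y(\delta f)
\equiv\sum_{\gamma,\delta}d_\delta c_\gamma\,\gamma\delta f
\equiv\sum_{\gamma,\delta}c_\gamma d_\delta\,\delta\gamma f
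\equiv\sum_\gamma c_\gamma\,\pi_j(\gamma f).
\]
The first congruence uses that $y$ commutes with $G$. Apply $\pi_0$, multiply by $z^j$, and sum over $j$. With $e_\gamma=\pi_0(c_\gamma)\in\kappa((z^\nu))$, the result is
\begin{equation}\label{approx}
yf\equiv\sum_\gamma e_\gamma\,\gamma f,\qquad-\ord e_\gamma\ll b,\qquad\sum_\gamma e_\gamma=0 .
\end{equation}

\emph{Step 4: cohomology.} Let $U=z^i\OO/z^{i'}\OO$ with $0\le i'-i\le\ell$. Let $U'=z^{i-Cb}\OO/z^{i'-Cb}\OO$, where $C$ is a large constant. The operator $y$ commutes with powers of $z^\nu$. So \eqref{constants} and \eqref{approx} show that
\[
y=\sum_\gamma e_\gamma\gamma\colon U\to U'
\]
exactly, whatever the value of $i$. By \eqref{constants}, each $e_\gamma\colon U\to U'$ is $G_m$-equivariant.

The group $G_{2m}$ acts trivially on $U$ and $U'$, and $G_m/G_{2m}$ is abelian. Moreover $G_m$ acts trivially on $H^*(G_{2m},\Fp)$, which is the exterior algebra on $\Hom(G_{2m}/G_{2m+1},\Fp)$ \cite{Laz}. Hence each $\gamma\colon U\to U$ induces the identity on
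\[
H^*\bigl(G_m/G_{2m},\,H^*(G_{2m},\Fp)\otimes U\bigr),
\]
and $y$ induces the map $\sum e_\gamma=0$. By the Hochschild--Serre spectral sequence, a composite of $s+1$ such maps is zero on $H^{\le s}(G_m,-)$.

This holds for every factor of $K'$, with the same $m$. By the spectral sequence for $G_m\subset G$, a composite of $(s+1)^2$ such maps is zero on $H^s(G,-)$. The total shift is at most a constant, depending on $s$, times $\ell^\theta$. This treats long intervals. For intervals of bounded length, a bounded shift already gives the zero map.
\end{proof}

\begin{rem}
The idea of comparing differential operators with group elements goes back to Sen \cite{Sen}. Decompletion in characteristic $p$ is studied in \cite{BR}.
\end{rem}

\begin{cor}\label{trivial}
The group scheme $T_0$ acts trivially on $\HH^s(\bar L)$.
\end{cor}

\begin{proof}
The algebra $S$ dual to $\OO(T_0)$ is the ring of functions on the dual $p$-divisible group $H_0^\vee$. Let $S^+$ be its augmentation ideal. The ring $\bar L$ is the union of the finite $K$-algebras $\bar L_j^{\Gamma'}$, where $\Gamma'\subset\Gamma$ is a sufficiently small open subgroup. These are stable under $G$ and $T_0$, and each $y\in S^+$ acts on them as in Proposition~\ref{nilpotent}. So $y^{(s+1)^2}=0$ on $\HH^s(\bar L)$.

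The $q$th power map of $\OO(T_0)$ is induced by multiplication by $p^n$ on $T_0$. Therefore
\[
y\circ\varphi^r=\varphi^r\circ[p^{nr}]^*y
\]
on $\bar L$. Multiplication by $p$ on $H_0^\vee$ factors through Frobenius, so $[p^{nr}]^*y$ is the $p^{nr}$th power of an element of $S^+$. For large $r$ it kills $\HH^s(\bar L)$. Since $\varphi$ is bijective on this group, $y$ kills it too.
\end{proof}

\subsection{Generation by Frobenius}\label{frob}
If $h>1$, then $S$ is a power series ring in $h-1$ variables, and $H^*(T_0,k)=\Ext_S^*(k,k)$ is an exterior algebra on $h-1$ classes of degree one. Multiplication by $p$ on $T_0$ kills these classes. If $h=1$, then $T_0$ is of multiplicative type and has no higher cohomology.

Call an $R'$-module with a smooth semilinear action of $\Gamma$ an \emph{$R'[\Gamma]$-module}. For such a module $U$ put
\[
U_A=(U\otimes_{R'}A)^\Gamma,\qquad U_L=(U\otimes_{R'}L)^\Gamma .
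\]
These are unions of representations. By flatness and Galois descent they are exact in $U$, and $U_A$ is a representation if $U$ is finite.

\begin{prop}\label{pro}
For every $R'[\Gamma]$-module $U$, the map from the tower
\[
\cdots\xrightarrow{\varphi}\HH^s(U_A)\xrightarrow{\varphi}\HH^s(U_A)
\]
to the group $\HH^s(U_L)$, given on the last term by $A\subset L$, is an isomorphism of pro-groups.
\end{prop}

\begin{proof}
Apply $\CC$ to the cobar resolution $\bar A\to\OO(T_0)^{\otimes\bullet}\otimes\bar L$. By Corollary~\ref{trivial} we get a spectral sequence
\[
H^a(T_0,k)\otimes\HH^b(\bar L)\Longrightarrow\HH^{a+b}(\bar A).
\]
The $q$th power map acts on it, bijectively for $a=0$ and by zero for $a>0$. So the edge map $\HH^s(\bar A)\to\HH^s(\bar L)$ is surjective, and its kernel is killed by a power of $\varphi$. Thus the tower of $\HH^s(\bar A)$ is pro-isomorphic to $\HH^s(\bar L)$.

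Suppose next that $U$ is killed by the maximal ideal of $R'$. The standard cochain complex of $\Gamma$ with coefficients in $U\otimes_k\bar A$ is a resolution of $U_A$. Applying $\CC$ gives a spectral sequence
\[
H^a\bigl(\Gamma,U\otimes_k\HH^b(\bar A)\bigr)\Longrightarrow\HH^{a+b}(U_A),
\]
and there is a similar one for $L$. Comparing the two proves the proposition for $U$. The general case follows by filtering $U$ by powers of the maximal ideal and using the five lemma.
\end{proof}

We now construct the auxiliary complex. The isomorphism $H\cong\GG^0$ gives $M=U_A$, where $U=\omega_H^{\otimes t_0/2}$. Let $U^\bullet=U\otimes\OO(T)^{\otimes\bullet}$ be the cobar complex for the trivial action of $T$ on $U$. The modules $U^i_L$, with the cobar differential for the action of $T$ on $L$, form a resolution of $M$. This resolution contains $U_A^\bullet$ as a subcomplex.

By d\'evissage to $k$, the cohomology of $U^\bullet$ is finite, and zero in degrees $\ge h$. Since each $U^i$ is a union of finite $R'[\Gamma]$-modules, there is a quasi-isomorphic bounded subcomplex $U_0^\bullet\subset U^\bullet$ with finite terms. It is built downwards from degree $h-1$, by adjoining in each degree representatives for the cohomology and primitives for the coboundaries chosen in the degree above. Put
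\[
B=(U_0^\bullet)_A .
\]
This is a bounded complex of representations with an action of $\varphi$.

In the same way, choose a bounded complex of representations $\widetilde M\subset U_L^\bullet$ which contains $M$ and $B$ and is still a resolution of $M$. A lattice in a subrepresentation is always induced from one in the ambient representation: add to it any sufficiently small lattice. So we can choose lattices in $\widetilde M$ which resolve $M_{\ge0}$. Give $B$ the induced lattices, multiplied by a power of $\varpi$ so large that $\varphi(B_{\ge a})\subset B_{\ge qa}$ for all $a$.

For an interval $I$ and $j\ge0$ put
\[
M^s_j(I)=H^sM[q^jI],\qquad B_j^s(I)=H^sB[q^jI].
\]
We have constructed maps
\[
\epsilon\colon B_j^s(I)\to M_j^s(I),\qquad\varphi\colon B_j^s(I)\to B_{j+1}^s(I),
\]
where $\epsilon$ comes from $B\subset\widetilde M$. They commute with change of interval and with connecting homomorphisms. With respect to the translations of Lemma~\ref{translate}, they satisfy $\epsilon\varpi^m=\varpi^m\epsilon$ and $\varphi\varpi^m=\varpi^{qm}\varphi$.

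Let $B^s_\infty(I)$ be the direct limit along $\varphi$. For $c\in B^s_{j_0}(I)$ and $j\ge j_0$ write
\[
c_j=\epsilon\varphi^{j-j_0}c\in M^s_j(I).
\]
Apart from finitely many terms, this sequence depends only on the image of $c$ in $B^s_\infty(I)$.

\begin{prop}\label{generation}
Let $I$ be an interval and let $\eta>0$.

\textup{(i)} There is a $j_0$ such that, for all large $j$, every element of the image of $M^s_j(I)\to M^s_j(I-\eta)$ has the form $c_j$, with $c$ in the finite group $B^s_{j_0}(I-\eta)$.

\textup{(ii)} The map $B^s_\infty(I)\to B^s_\infty(I-\eta)$ has finite image.
\end{prop}

\begin{proof}
Apply Proposition~\ref{pro} to each $U^i$ and pass to total complexes. We find that $\epsilon$ is a pro-isomorphism from the tower of $\HH^s(B)$ to $\HH^s(M)$. So there is an $r$ with
\[
\epsilon\varphi^r\HH^s(B)=\HH^s(M),\qquad\varphi^r\HH^s(B)=\varphi^{r+1}\HH^s(B).
\]
Hence there is a constant $C$ with the following property. For every interval $I'$, after a shift by $C\|I'\|^\theta$, each class in $H^sM[I']$ lies in the image of $\epsilon\varphi^r$, and each class of $H^sB[I']$ in the image of $\varphi^r$ lies in the image of $\varphi^{r+1}$. Indeed, for any one interval all large $C$ work. If no $C$ worked for all intervals, we could choose counterexamples on distinct intervals with $C\to\infty$. Together they would form an element of the product contradicting one of the two equalities.

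Take for $I'$ a translate of $q^iI$. After division by $q^i$, the shift is at most $\eta_i=C\|I\|^\theta q^{-i/10}$. Choose $j_0$ with $2\sum_{i>j_0}\eta_i\le\eta$. A class in $M^s_j(I)$ becomes, after a shift by $\eta_j$, the image under $\epsilon\varphi^r$ of a class of level $j-r$. Use the second property for $i=j,j-1,\dots,j_0+r+1$. Each use lowers the level by one, at the cost of a shift by $\eta_i$. This proves (i). The same descent shows that the image in (ii) is contained in the image of $B^s_{j_0}(I-\eta)$.
\end{proof}

\subsection{The ends of long differentials}\label{ends}

\begin{prop}\label{rational}
For each $s$ there are an integer $\Delta>0$ and a constant $C$ such that, if $E_{q^j}^{s,x}\ne0$, then
\[
x=\alpha q^j+\beta\qquad\text{with }\alpha,\beta\in\Delta^{-1}\Z,\quad|\beta|\le C .
\]
\end{prop}

\begin{proof}
Let $\Omega$ be the set of real numbers $\alpha$ for which the map
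\begin{equation}\label{germ}
B^s_\infty[\alpha-\eta,\alpha+\tfrac12)\to B^s_\infty[\alpha-\tfrac12,\alpha+\eta)
\end{equation}
is nonzero for all $0<\eta<\frac18$.

We first show that $\Omega\cap[a,a+\frac18]$ is finite for every $a$. For $a-\frac18\le x\le a+\frac14$, let $Y_x$ be the image of $B^s_\infty[x,a+\frac38)$ in $B^s_\infty[a-\frac14,a+\frac14)$. These groups decrease with $x$, and they are finite by Proposition~\ref{generation}(ii). If $\alpha\in\Omega\cap[a,a+\frac18]$, the map to $B^s_\infty[\alpha-\frac12,\alpha+\eta)$ kills $Y_{\alpha+\eta}$ but not $Y_{\alpha-\eta}$. So $Y_x$ jumps at $\alpha$, and it can jump only finitely often.

Lemma~\ref{translate} gives $\Omega+e\Z=\Omega$. Reindexing the direct limit gives $B^s_\infty(I)\cong B^s_\infty(qI)$. The dilate of \eqref{germ} by $q$ factors through the corresponding map for $q\alpha$, so $q\Omega\subset\Omega$. Thus $\Omega/e\Z$ is a finite set stable under multiplication by $q$. Its elements are therefore rational, and $\Omega\subset\Delta^{-1}\Z$ for some $\Delta$.

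Next we claim that, if $j\to\infty$ along a subsequence and $E_{q^j}^{s,x_j}\ne0$, then the distance from $x_j/q^j$ to $\Delta^{-1}\Z$ tends to zero. If not, we may translate $x_j$ by multiples of $eq^j$ and assume that $x_j/q^j\to\alpha\notin\Omega$. Choose $\eta$ for which \eqref{germ} is zero. For large $j$, the map defining $E_{q^j}^{s,x_j}$ factors through
\[
M^s_j[\alpha-\tfrac\eta2,\alpha+\tfrac12+\tfrac\eta2)\to M^s_j[\alpha-\eta,\alpha+\tfrac12)\to M^s_j[\alpha-\tfrac12,\alpha+\eta).
\]
By Proposition~\ref{generation}(i), the image of the first map consists of classes $c_j$, with $c$ in a fixed finite set. For large $j$ the second map kills all of these. This contradiction proves the claim.

Put $\lambda=1/(2\Delta(q+1))$. By the claim there is a $j_1$ such that, for $i\ge j_1$, any $x$ with $E_{q^i}^{s,x}\ne0$ can be written
\[
x=\alpha_iq^i+\beta_i,\qquad\alpha_i\in\Delta^{-1}\Z,\quad|\beta_i|\le\lambda q^i .
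\]
If $E_{q^j}^{s,x}\ne0$, this applies for all $j_1\le i\le j$. The difference $\beta_{i+1}-\beta_i$ lies in $q^i\Delta^{-1}\Z$ and has absolute value at most $q^i/(2\Delta)$, so it is zero. Hence $|\beta_j|\le\lambda q^{j_1}$. For $j<j_1$ the proposition holds trivially with $C=q^{j_1}$.
\end{proof}

\begin{rem}
Rationality of $F$-thresholds is deduced from discreteness in a similar way in \cite{BMS}.
\end{rem}

\subsection{Periodicity in the scale}\label{period}
It remains to control how the bounded terms $\beta$ at the two ends of a differential are matched as $j$ varies.

\begin{lem}\label{local}
Let $\alpha$ be rational and let $s\ge0$. If $\lambda>0$ is small enough, and $\delta>0$ is small enough in terms of $\lambda$, then the following holds. For each $c\in B^s_\infty[\alpha-\delta,\alpha+\lambda)$ and each real $\beta$, the set of $j$ for which $c_j$ maps to zero in
\[
H^sM\bigl[(\alpha-2\lambda)q^j,\ \alpha q^j+\beta\bigr)
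\]
is eventually periodic.
\end{lem}

\begin{proof}
Choose $\rho\ge1$ so that $Q=q^\rho$ satisfies $\tau:=(Q-1)\alpha\in e\Z[1/p]$. Write $X(a,b)=[\alpha-a,\alpha+b)$. Then
\[
q^{j+\rho}X(a,b)=q^jX(Qa,Qb)+\tau q^j .
\]
By Lemma~\ref{translate}, if $\lambda$ is small and $a+b\le3\lambda$, multiplication by $\varpi^{-\tau q^j}$ gives, for large $j$, isomorphisms
\[
\Psi\colon M^s_{j+\rho}(X(a,b))\to M^s_j(X(Qa,Qb)),
\]
and likewise for $B$. In the limit we get isomorphisms $\Psi\colon B^s_\infty(X(a,b))\to B^s_\infty(X(Qa,Qb))$. They commute with change of interval, and $(\Psi c)_j=\Psi(c_{j+\rho})$ for large $j$.

By Proposition~\ref{generation}(ii), the image of $B^s_\infty(X(\lambda,\lambda))$ in $B^s_\infty(X(2\lambda,\lambda/2))$ has finitely many elements, say $w$. Let $\delta\le\lambda/Q^w$. Put $c^{(0)}=c$, and for $i<w$ let $c^{(i+1)}$ be the image of $\Psi c^{(i)}$ in $B^s_\infty(X(Q^{i+1}\delta,\lambda))$. Two of these $w+1$ classes, say $c^{(i)}$ and $c^{(i+m)}$ with $m>0$, agree in $B^s_\infty(X(2\lambda,\lambda/2))$. Applying $\Psi^{-i}$, we see that $c$ and $c^{(m)}$ agree on $X(2\lambda/Q^i,\lambda/(2Q^i))$, and hence on $X(2\lambda,\lambda/(2Q^i))$.

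Let $\mathsf P_j(c,a)$ be the statement that $c_j$ maps to zero in $H^sM[(\alpha-a)q^j,\alpha q^j+\beta)$. Translation by $-\tau q^j$ carries the interval in $\mathsf P_{j+\rho}(-,a)$ exactly onto the interval in $\mathsf P_j(-,Qa)$. So for large $j$,
\[
\mathsf P_j(c,2\lambda)\iff\mathsf P_j(c^{(m)},2\lambda)\iff\mathsf P_{j+m\rho}(c,2\lambda/Q^m)\ \Longrightarrow\ \mathsf P_{j+m\rho}(c,2\lambda).
\]
Thus the truth of $\mathsf P_j(c,2\lambda)$ is eventually constant on each residue class modulo $m\rho$.
\end{proof}

\begin{prop}\label{periodic}
For rational numbers $\alpha<\alpha'$ and $\beta,\beta'$, the sequence $\mu(\alpha q^j+\beta,\alpha'q^j+\beta')$ is eventually periodic in $j$.
\end{prop}

\begin{proof}
Put $x=\alpha q^j+\beta$ and $y=\alpha'q^j+\beta'$. The set of $j$ for which both are integers is eventually periodic, and we consider only large $j$ in this set. Choose $0<\delta<\lambda<(\alpha'-\alpha)/3$ so that Lemma~\ref{local} holds for $(\alpha,s)$ and for $(\alpha',s+1)$. Put
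\[
I=[\alpha-\delta,\alpha'-\delta),\qquad a=(\alpha-2\lambda)q^j,\qquad a'=(\alpha'-2\lambda)q^j .
\]
Apply Proposition~\ref{generation}(i) to $I+\delta/2$ with $\eta=\delta/2$. We obtain a finite group $Y=B^s_{j_0}(I)$, independent of $\beta$ and $\beta'$, such that for large $j$ every element of the image of $H^sM[x,y)\to M^s_j(I)$ has the form $c_j$ with $c\in Y$.

Let $\partial\colon Y\to B^{s+1}_{j_0}[\alpha'-\delta,\alpha'+\lambda)$ be the connecting homomorphism. Define $Y_j(\beta,\beta')$ to be the submodule of those $c\in Y$ for which
\begin{enumerate}
\item[(a)] $c_j$ maps to zero in $H^sM[a,x)$, and
\item[(b)] $(\partial c)_j=\partial(c_j)$ maps to zero in $H^{s+1}M[a',y)$.
\end{enumerate}
By Lemma~\ref{local} and the finiteness of $Y$, this submodule is an eventually periodic function of $j$.

We claim that the image of $Y_j(\beta,\beta')$ in $H^sM[a,x+1)$ equals the image $Z(x,y)$ of $H^sM[x,y)$. If $c_j$ comes from $H^sM[x,y)$, then (a) and (b) hold. This gives one inclusion. Conversely, let $c\in Y_j(\beta,\beta')$. By (b), the image of $c_j$ in $H^sM[a,a')$ lifts to $H^sM[a,y)$. By (a), this lift comes from $H^sM[x,y)$. This gives the other inclusion.

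The kernel of $Y_j(\beta,\beta')\to H^sM[a,x+1)$ is $Y_j(\beta+1,\beta')$. So $\len Z(x,y)$ is eventually periodic in $j$, and likewise $\len Z(x,y+1)$.

Finally, the kernel of $H^sM[x,x+1)\to H^sM[a,x+1)$ consists of boundaries, so it lies in every $Z^{s,x}_r$. The modules $Z(x,y)$ and $Z(x,y+1)$ are the quotients of $Z^{s,x}_{y-x}$ and $Z^{s,x}_{y-x+1}$ by this kernel. By \eqref{mu},
\[
\mu(x,y)=\len Z(x,y)-\len Z(x,y+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\mu(x,y)\ne0$ and $q^j\le y-x<q^{j+1}$. Then $E_{q^j}^{s,x}$ and $E_{q^j}^{s+1,y}$ are nonzero. Proposition~\ref{rational}, applied to $s$ and $s+1$, gives
\[
x=\alpha q^j+\beta,\quad y=\alpha'q^j+\beta',\qquad\alpha,\beta,\alpha',\beta'\in\Delta^{-1}\Z,\quad|\beta|,|\beta'|\le C .
\]
For large $j$ we have $1\le\alpha'-\alpha\le q$. Replacing $\Delta$ by $q\Delta$, and $j$ by $j+1$ when $\alpha'-\alpha=q$, we may require that $1\le\alpha'-\alpha<q$. With this normalization, a pair $(x,y)$ with $y-x$ large has at most one such expression.

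By Lemma~\ref{translate}, for large $j$ the number $\mu(x,y)$ is unchanged when $eq$ is added to both $\alpha$ and $\alpha'$. Up to this translation there are finitely many quadruples $(\alpha,\beta,\alpha',\beta')$. By Proposition~\ref{periodic}, the corresponding sequences have a common period $\rho$ from some $j_1$ on.

Put $Q=q^\rho$. For $j_1\le j<j_1+\rho$, list the quadruples $(\alpha q^j,\beta,\alpha'q^j,\beta')$, up to simultaneous translation of the first and third entries by $eq^{j_1+\rho}$, each with multiplicity $\mu(\alpha q^j+\beta,\alpha'q^j+\beta')$. The substitution $t=t_0-x|v|$, $t'=t_0-y|v|$ gives (i) for $t\equiv t_0$ modulo $|v|$.

We may replace $Q$ by a power and $P$ by a multiple, at the cost of lengthening the list. So the finitely many classes $t_0$ can be combined, and Lemma~\ref{translate} then lets us arrange (ii).
\end{proof}

\section{Self-similarity in localized stable homotopy theory}

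\subsection{The chromatic $E_1$-term}
For a $BP_*BP$-comodule $V$, write $\Ext^s(V)$ for $\Ext^s_{BP_*BP}(BP_*,V)$. Morava's change of rings theorem \cite{Mor} gives natural isomorphisms
\[
W\otimes\Ext^s\bigl(v_n^{-1}BP_*/(J,v^r)\bigr)\cong H^s\bigl(G,E_*/(J,v^r)\bigr).
\]
Take $J=I_{n-1}$ and $v=v_{n-1}$. Our spectral sequence is then, after extension of scalars, the one used in \cite{MRW} to compute the cohomology of
\[
M^1_{n-1}=v_n^{-1}BP_*/(p,v_1,\dots,v_{n-2},v_{n-1}^\infty).
\]

\begin{cor}
For every prime $p$, every $n\ge2$ and every $s\ge0$, the $\Fp[v]$-module $\Ext^s(M^1_{n-1})$ is a direct sum of

\textup{(i)} finitely many copies of $\Fp[v^{\pm1}]/\Fp[v]$;

\textup{(ii)} cyclic modules of bounded length, repeating periodically with the internal degree;

\textup{(iii)} one cyclic module $\Fp[v]/(v^r)$, generated in degree $t'$, for each triple $(i,j,l)$ of Theorem~\ref{main} with $t-t'\ge C$. Its length is given by
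\[
r|v|=(a_i-a_i')Q^j+(b_i-b_i').
\]
\end{cor}

\begin{proof}
The socle of $\Ext^s(M^1_{n-1})$ consists of the classes $\xi/v$, with $\xi\in\Ext^s(v_n^{-1}BP_*/I_n)$ taken modulo Bockstein boundaries. The class $\xi/v$ is divisible by $v^{r-1}$ exactly when $\xi$ survives to the $r$th page. The socle is finite in each degree, so we can choose a basis adapted to this filtration. Dividing each basis element as far as possible decomposes the module. There are $\mu^s(t,t-r|v|)$ summands of length $r$ generated in degree $t-r|v|$, and the number of divisible summands is the total length of $E^s_\infty$.

If $E_\infty^{s,x}\ne0$, then Proposition~\ref{rational} applies for all $j$. For large $j$ it forces $\alpha=0$, so $|x|\le C$. Hence there are finitely many divisible summands. The rest is Theorem~\ref{main}.
\end{proof}

\subsection{Generalized Moore spectra}
Return to a general $J$. Let $X$ be a finite spectrum with $BP_*X=BP_*/J$, equipped with a self-map inducing $v$. Such spectra and maps exist for a cofinal set of ideals $J$ \cite{HS}. Write $X/v^r$ for the cofibre of the $r$th iterate. There is a spectral sequence \cite{DH}
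\[
H^s\bigl(G,(E_*/(J,v^r))_t\bigr)\Longrightarrow W\otimes\pi_{t-s}\lkn(X/v^r).
\]

\begin{cor}
Suppose that $2p-2>n^2$.

\textup{(i)} The differentials of the $v$-Bockstein spectral sequence from $\pi_*\lkn(X/v)$ to $\pi_*\lkn X$ consist of a periodic set of differentials of bounded length and of finitely many families of the form given in Theorem~\ref{main}.

\textup{(ii)} For $0\le s\le n^2$ and $t$ divisible by $2p-2$, the group $\pi_{t-s}\lkn(X/v^r)$ has order $p^m$, where
\[
m=\sum_{0\le i<r}\len H^{s,t-i|v|}-\sum_{0\le i<i'<r}(\mu^s+\mu^{s-1})(t-i|v|,\,t-i'|v|)
\]
and $\mu^{-1}=0$. The other homotopy groups vanish.

\textup{(iii)} There is a finite table, depending only on $X$ and $v$, from which $m$ can be found, for every stem and every $r$, in $O(1+\log r)$ arithmetic operations.
\end{cor}

\begin{proof}
The hypothesis implies that $p-1$ does not divide $n$, so the $p$-cohomological dimension of $G$ is $n^2$ \cite{Laz,Mor}. The action of the central $(p-1)$st roots of unity shows that the cohomology vanishes unless $2p-2$ divides $t$. So the displayed spectral sequence has no differentials, and at most one nonzero group in each stem. By naturality in $r$, the topological Bockstein cycles are the algebraic ones. Thus (i) is Theorem~\ref{main} for $s\le n^2$.

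Part (ii) counts what survives in the spectral sequence of the $v$-adic filtration of $E_*/(J,v^r)$.

For (iii), the first sum and the contribution of the short differentials are sums of periodic functions over intervals. Only $O(1+\log r)$ pairs $(i,j)$ of Theorem~\ref{main} give differentials of length less than $r$. For each such pair, the values of $l$ which contribute are the integers in an explicit interval.
\end{proof}

\end{document}
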